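\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,top=3cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Algorithm}[Theorem]{Algorithm}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pt}[1]{\langle #1\rangle}

\title[Lagrange's theorem and best approximations in $\Q_p$]{Lagrange's theorem and best approximations for $p$--adic continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Real continued fractions are finite on rationals, periodic on quadratic irrationals, and give the best rational approximations. The search for a $p$--adic algorithm with these three properties goes back to Mahler. We determine how far they can be combined. For every prime $p$ we construct an algorithm which reads only the digits of its input, has partial quotients in $\Z[1/p]$, terminates exactly on the rationals and is eventually periodic exactly on the quadratic irrationals. Its convergents satisfy the theorems of Dirichlet and Legendre with the optimal exponent $2$ for almost all numbers and for all algebraic irrationals other than the real quadratic ones. For the remaining numbers the loss in the exponent is as small as we please, and we prove that no algorithm can avoid these exceptions. We also obtain a variant in which each partial quotient is a fixed function of the complete quotient, locally constant at every irrational point.
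\end{abstract}

\maketitle

\section{Introduction}
The role of continued fractions in number theory rests on three facts. The expansion of a real number $\alpha$ is finite exactly when $\alpha$ is rational. It is eventually periodic exactly when $\alpha$ is a quadratic irrational (Lagrange's Theorem). Finally, the convergents are the good approximations of $\alpha$: each convergent $x/y$ satisfies Dirichlet's inequality $|\alpha-x/y|<y^{-2}$, and by Legendre's Theorem each fraction with $|\alpha-x/y|<\frac12y^{-2}$ is a convergent. The problem of reproducing these facts in $\Q_p$ originates with Mahler \cite{MAH}. We refer to \cite{ROM} for a survey and to \cite{BMU} for a recent account.

Most attempts have the form
\begin{equation}\label{scheme}
\begin{cases}
b_n=s(\alpha_n)\\
\alpha_{n+1}=\frac{1}{\alpha_n-b_n},
\end{cases}
\end{equation}
where $\alpha_0=\alpha$, the function $s:\Q_p\to\Z[1/p]$ truncates the $p$--adic expansion, and the process stops if $\alpha_n=b_n$. Lagrange's Theorem is false for the algorithm of Ruban \cite{RUB}, and also for the non-simple continued fractions of Schneider \cite{SCH}, see \cite{OO,DEWII}. The two algorithms of Browkin \cite{BI,BII} terminate on all rationals. So does the algorithm of Murru and Romeo \cite{MR}, which alternates two truncations and was designed to come closer to Lagrange's Theorem. The computations in \cite{MR} suggest, however, that all three miss most square roots.

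Better periodicity is available when the algorithm is given more than the digits of $\alpha$. Saito, Tamura and Yasutomi \cite{STY} proved Lagrange's Theorem for some non-simple continued fractions. Their algorithms are defined on numbers of degree at most $2$ and use the minimal polynomial. The algorithms in \cite{BEK,WD,YAS} use an archimedean embedding of $\alpha$ or its expression as a quadratic surd, and periodic representations not produced by an algorithm appear in \cite{BCM}.

Good approximations, on the other hand, come from the lattices of pairs $(x,y)$ with $x\equiv\alpha y \pmod{p^i}$, studied by Mahler \cite{MAH} and de Weger \cite{DEWI}. For quadratic $\alpha$, de Weger showed that these lattices repeat up to a linear map. This does not make their shortest vectors repeat, because the map need not be a Euclidean similarity.

In this paper we obtain periodicity and good approximations from the same expansion. Let $H$ denote the height. For every prime $p$ and every $\varepsilon>0$, we define in Section \ref{sec:new} an algorithm which expands each $\alpha\in\Q_p$ as $[b_0,b_1,\ldots]$, with $b_n\in\Z[1/p]$ computed from finitely many digits of $\alpha$. It has the following properties.
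\begin{enumerate}
\item[i)] The expansion converges to $\alpha$, and it is finite if and only if $\alpha\in\Q$ (Theorem \ref{finite}).
\item[ii)] It is eventually periodic if and only if $\alpha$ is a quadratic irrational. For $\alpha\in\Z_p$, the pre-period and the period have length $O(H(\alpha)^{1+\varepsilon})$, as in the real case (Theorem \ref{lagrange}).
\item[iii)] For irrational $\alpha$ there is $C>0$ such that every convergent $r$ satisfies $|\alpha-r|_p\le CH(r)^{-2+\varepsilon}$, and every $r\in\Q$ with $|\alpha-r|_p\le C^{-1}H(r)^{-2-\varepsilon}$ is a convergent. Unless $\alpha$ is real quadratic, $\varepsilon$ can be replaced here by any positive number. It can be replaced by $0$ for almost all $\alpha$, for imaginary quadratic $\alpha$, and for algebraic $\alpha$ of degree at least $3$ (Theorem \ref{approx}).
\end{enumerate}
The exceptions in iii) are forced. In Section \ref{sec:obs} we show that every periodic expansion of a real quadratic irrational loses a power of the height. We deduce that every algorithm which reads digits and satisfies Lagrange's Theorem loses an unbounded factor on a residual set.

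The algorithm follows the shortest vectors of the lattices of Mahler and de Weger. When two earlier reduced bases place $\alpha$ in nearly the same position, and the matrix between them is close to a similarity, it repeats one block of steps for as long as the digits allow. The main work is to control the repetitions that start by accident.

This procedure remembers its earlier steps. In Section \ref{sec:single} we remove the memory and obtain a function $s:\Q_p\to\Z[1/p]$, locally constant at every irrational point, for which the scheme \eqref{scheme} itself is finite exactly on the rationals and satisfies Lagrange's Theorem. Property iii) then holds along every second convergent. This function is not a truncation, and our results do not concern the periodicity of the algorithms in \cite{BI,BII,MR}.

\section{Two obstructions}\label{sec:obs}
Throughout, $p$ is any prime, and $v_p$ and $|\cdot|_p$ are the $p$--adic valuation and norm. We write $\|\cdot\|$ for the Euclidean norm on $\R^2$ and for the associated operator norm. Vectors are columns. A nonzero vector $a=(x,y)$ represents the point $\pt a=x/y$ of the projective line, on which matrices act by M\"obius transformations. For coprime integers $x,y$ we put $H(x/y)=\|(x,y)\|$. The height of an integer polynomial is the largest absolute value of its coefficients, and that of a quadratic irrational is the height of its minimal polynomial over $\Z$. A quadratic irrational in $\Q_p$ is \emph{real} or \emph{imaginary} according to whether its discriminant is positive or negative.

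The convergents of $[b_0,b_1,\ldots]$ are the points $r_n=\pt{u_n}$, where
\[u_{-2}=(0,1),\qquad u_{-1}=(1,0),\qquad u_n=b_nu_{n-1}+u_{n-2}.\]
The matrix $U_n$ with columns $u_{n-1},u_{n-2}$ has determinant $(-1)^n$, and $U_ny=[b_0,\ldots,b_{n-1},y]$. If $b_{n+\nu}=b_n$ for $n\ge n_0$, then
\begin{equation}\label{shift}
r_{n+\nu}=Mr_n\quad (n\ge n_0),\qquad\text{where } M=U_{n_0+\nu}U_{n_0}^{-1}.
\end{equation}

\begin{Definition}
Let $\delta\ge0$. A sequence of rationals $r_n$ converging to an irrational $\alpha\in\Q_p$ is \emph{$\delta$--optimal} if, for some $C>0$,
\begin{enumerate}
\item[(D)] $|\alpha-r_n|_p\le CH(r_n)^{-2+\delta}$ for all $n$,
\item[(L)] every $r\in\Q$ with $|\alpha-r|_p\le C^{-1}H(r)^{-2-\delta}$ is one of the $r_n$.
\end{enumerate}
\end{Definition}

The case $\delta=0$ is the analogue of the theorems of Dirichlet and Legendre. The notion is insensitive to finitely many terms, which we allow to be $\infty$. It is preserved when an element of $\GL_2(\Q)$ is applied to $\alpha$ and to the $r_n$.

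\begin{Theorem}\label{obstruction}
Suppose that an eventually periodic continued fraction with rational partial quotients converges in $\Q_p$ to a real quadratic irrational $\alpha$. Then there is $\kappa<2$ such that $|\alpha-r_n|_p\asymp H(r_n)^{-\kappa}$ as $n\to\infty$.
\end{Theorem}
\begin{proof}
The matrix $M$ of \eqref{shift} fixes $\alpha$, hence also its conjugate $\overline\alpha$. Put $z(y)=(y-\alpha)/(y-\overline\alpha)$. Then $z(My)=\rho z(y)$ for some $\rho\in\Q(\alpha)$. The values of $z$ at rational points have norm $1$, so $\rho\overline\rho=1$. Since $z(r_n)\to0$, we have $|\rho|_p<1$. In particular $\rho\ne\pm1$, and so one of the two real images of $\rho^{-1}$ has absolute value greater than $1$. Counting this place and the place given by $\Q(\alpha)\subset\Q_p$, we see that the absolute logarithmic height of $\rho$ satisfies
\[\operatorname{ht}(\rho)=\operatorname{ht}(\rho^{-1})>\tfrac12\log|\rho|_p^{-1}.\]
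A fixed M\"obius transformation changes the logarithmic height by a bounded amount. Hence, for fixed large $n$ and $j\to\infty$,
\[\log H(r_{n+j\nu})=j\operatorname{ht}(\rho)+O(1),\qquad \log|\alpha-r_{n+j\nu}|_p=j\log|\rho|_p+O(1).\]
The claim follows with $\kappa=\log|\rho|_p^{-1}/\operatorname{ht}(\rho)$.
\end{proof}

\begin{Proposition}\label{baire}
Suppose that an algorithm assigns to each irrational $\alpha\in\Z_p$ a continued fraction with rational partial quotients converging to $\alpha$. Assume that each $b_n$ is a locally constant function of $\alpha$, and that quadratic irrationals have eventually periodic expansions. Let $\psi(H)=H^{o(1)}$ be a positive function. Then, for a residual set of $\alpha$, infinitely many convergents satisfy
\[|\alpha-r_n|_p>\psi(H(r_n))H(r_n)^{-2}.\]
\end{Proposition}
\begin{proof}
For each $N$, the set of $\alpha$ for which the inequality holds for some $n\ge N$ is open in $\Z_p\setminus\Q$. By Theorem \ref{obstruction} it contains the real quadratic irrationals, which are dense. The intersection of these sets is therefore residual.
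\end{proof}

\section{The new algorithm}\label{sec:new}
We shall construct the convergents first and recover the partial quotients from them. Two points of $\mathbb P^1(\Q)$ are \emph{adjacent} if they are represented by a basis of $\Z[1/p]^2$. A \emph{chain} is a sequence in which consecutive points are adjacent. The group $\GL_2(\Z[1/p])$ maps chains to chains.

\begin{Lemma}\label{chain}
A chain $r_{-1}=\infty,r_0,r_1,\ldots$ is the sequence of convergents of a unique continued fraction with $b_n\in\Z[1/p]$. If $r_{n+\nu}=Mr_n$ for $n\ge n_0$, with $M\in\GL_2(\Q)$ and $\nu$ odd, then
\[u_{n+2\nu}=-(\det M)^{-1}M^2u_n\quad(n\ge n_0),\qquad b_{n+2\nu}=b_n\quad(n\ge n_0+2).\]
\end{Lemma}
\begin{proof}
Suppose that $b_0,\ldots,b_{n-1}$ have been found. A primitive integer vector representing $r_n$ can be written as $\lambda u_{n-1}+\mu u_{n-2}$ with $\lambda,\mu\in\Z[1/p]$. By adjacency $\mu$ is a unit, and we must take $b_n=\lambda/\mu$.

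For the second claim write $u_{n+\nu}=\rho_nMu_n$. Taking determinants gives $\rho_n\rho_{n+1}\det M=-1$. Thus $\rho_{n+2}=\rho_n$, and $\rho_{n+\nu}\rho_n=\rho_{n+1}\rho_n=-1/\det M$. This proves the first formula, which implies the second.
\end{proof}

The next lemma is a form of the Euclidean algorithm.

\begin{Lemma}\label{link}
Let $\Lambda\subset\Z^2$ be a lattice of index $p^i$ and let $a,b\in\Lambda$ be independent. There is a chain from $\pt a$ to $\pt b$, with distinct points and at most $1+\log_2(\|a\|\|b\|/p^i)$ steps, represented by vectors of norm at most $\max(\|a\|,\|b\|)$, any two consecutive of which form a basis of $\Lambda$.
\end{Lemma}
\begin{proof}
Divide $a$ and $b$ by positive integers so that they become primitive in $\Lambda$, and let $c=|\det(a,b)|/p^i$. If $c=1$ we are done. Otherwise write $b=xa+ce$, where $a,e$ is a basis of $\Lambda$. Take $k\equiv-x\pmod c$ with $-c/2<k\le c/2$. Then $k\ne0$, and $a'=(b+ka)/c$ forms a basis of $\Lambda$ with $a$. Moreover $\|a'\|\le\max(\|a\|,\|b\|)$ and $|\det(a',b)|/p^i=|k|\le c/2$. We continue with $a'$ in place of $a$.
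\end{proof}

We call this sequence of vectors the \emph{link} from $a$ to $b$ in $\Lambda$. If $a$ and $b$ are proportional, the link consists of $a$ alone.

For $\beta\in\Z_p$ and $i\ge0$, put $\ell_\beta(x,y)=x-\beta y$ and, following \cite{MAH,DEWI},
\[\Lambda_i(\beta)=\{a\in\Z^2: v_p(\ell_\beta(a))\ge i\}.\]
This lattice has index $p^i$ and depends only on $\beta$ modulo $p^i$. Let $R_i$ be the matrix whose columns $w_i,w_i'$ are a Gauss reduced basis, chosen by a fixed rule depending only on the lattice. Thus $w_i$ is a shortest nonzero vector, and
\begin{equation}\label{gauss}
\|w_i\|^2\le\|w_i\|\|w_i'\|\le\gamma p^i,\qquad\gamma=2/\sqrt3.
\end{equation}
Let $L_i$ be the link from $w_i$ to $w_{i+1}$ in $\Lambda_i(\beta)$. It has $O(\log p)$ steps, and its vectors have squared norm at most $\gamma p^{i+1}$.

We fix a parameter $0<\eta\le1$. The letter $m$ always denotes a power of $2$ with $m\ge64$, and $\eta_m=\eta/\log_2m\le\eta/6$. From now on implied constants may depend on $p$ and $\eta$.

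\begin{Definition}\label{return}
Let $0\le l<k\le m/4$ and $\tau=k-l$. The matrix $g=R_kR_l^{-1}\in\GL_2(\Z[1/p])$, of determinant $\pm p^\tau$, is a \emph{return of order $m$} for $\beta$ if
\begin{enumerate}
\item[(a)] $\|g\|^2\le p^{(1+\eta_m)\tau}$ and $\pt{gw_m}\ne\pt{w_m}$,
\item[(b)] $c(\beta)=g_{11}-\beta g_{21}$ has valuation $\tau$, and $\beta^*=g^{-1}\beta$ satisfies $v_p(\beta^*-\beta)\ge m^2$.
\end{enumerate}
\end{Definition}

These conditions depend only on $\beta$ modulo $p^{m^2+m}$. A direct computation gives
\begin{equation}\label{expand}
\ell_\beta\circ g=c(\beta)\,\ell_{\beta^*},\qquad g^{-1}y-g^{-1}y'=\frac{\det g}{c(y)c(y')}\,(y-y').
\end{equation}
For a return we have
\begin{equation}\label{transport}
\Lambda_j(\beta^*)=\Lambda_j(\beta)\quad(j\le m^2),\qquad g\Lambda_j(\beta^*)=\Lambda_{j+\tau}(\beta)\quad(j\ge l).
\end{equation}
Indeed, the second equality holds for $j=l$ by the definition of $g$, and then for larger $j$ by \eqref{expand}.

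To a return $g$ we attach a \emph{block}, which is a chain from $\pt{w_m}$ to $\pt{gw_m}$. It consists of $L_m,\ldots,L_{m+\tau-1}$, followed by the link from $w_{m+\tau}$ to $gw_m$ in $\Lambda_{m+\tau}(\beta)$. By (a) it has at least one step. If the number of steps is even, we insert between the two vectors of the first step their sum. Hence a block always has an odd number of steps, and this number is $O(\tau)$. Each of its vectors $a$ belongs to a link in some $\Lambda_j(\beta)$, with $m\le j\le m+\tau$, and
\begin{equation}\label{blocksize}
\|a\|^2\le4\gamma p^{j+1+\eta_m\tau}.
\end{equation}

\begin{Algorithm}\label{alg}
Let $\alpha\in\Z_p$. Set $\beta=\alpha$, $G=I$, $i=2$, $m=64$, and output the link from $(1,0)$ to $w_2$ in $\Z^2$. All lattices refer to the current value of $\beta$.
\begin{enumerate}
\item[1.] While $i<m$, output the image of $L_i$ under $G$ and increase $i$ by $1$.
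\item[2.] If $\beta$ has no return of order $m$, replace $m$ by $2m$ and go to 1.
\item[3.] Otherwise fix the return $g$ with $(l,k)$ lexicographically least. As long as $g$ is a return of order $m$ for $\beta$, output the image of its block under $G$, and then replace $(\beta,G)$ by $(g^{-1}\beta,Gg)$.
\item[4.] Replace $m$ by $2^m$ and go to 1.
\end{enumerate}
Each piece of output starts at the point where the previous one ended, so the pieces form a chain. We stop as soon as a point of the chain equals $\alpha$. The expansion of $\alpha$ is the continued fraction given by Lemma \ref{chain}.
\end{Algorithm}

For $\alpha\in\Q_p\setminus\Z_p$ we subtract the terms of negative degree in its $p$--adic expansion and add them to $b_0$. It is therefore enough to treat $\alpha\in\Z_p$. Every decision, apart from the usual stopping test $\alpha_n=b_n$, uses finitely many digits of $\alpha$.

We call one replacement in Step 3 a \emph{repetition}, and a whole execution of Step 3 a \emph{run}. By \eqref{transport}, the block does not change during a run. A run may be infinite. At any moment, let $T$ be the sum of the numbers $\tau$ over the repetitions made so far, so that $\det G=\pm p^T$. Define $E\ge0$ by $\|G\|^2=p^{T+E}$. By (a),
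\begin{equation}\label{defect}
E\le\sum\eta_m\tau,
\end{equation}
where the sum is over the same repetitions.

\begin{Lemma}\label{invariant}
Let $m$ be at least the order of every repetition made so far. Then $G\beta=\alpha$, and $G\Lambda_j(\beta)=\Lambda_{j+T}(\alpha)$ for $j\ge m/4$. Moreover, $G$ multiplies distances by $p^{-T}$ on the disc
\[\Delta_m(\beta)=\{y\in\Q_p:v_p(y-\beta)>m/4\}.\]
\end{Lemma}
\begin{proof}
The first two claims follow from \eqref{transport} by induction. For the last one, extend the lattices to $\Z_p$. If $y\in\Delta_m(\beta)$, then $(x',y')=G(y,1)$ lies in $\Lambda_{m/4+1+T}(\alpha)$. If $p$ divided $y'$, it would divide $x'$, and $(x',y')/p$ would lie in $\Lambda_{m/4+T}(\alpha)=G\Lambda_{m/4}(\beta)$. This is impossible because $(y,1)/p\notin\Z_p^2$. So the denominator of the M\"obius transformation $G$ is a unit on $\Delta_m(\beta)$, and the claim follows from $\det G=\pm p^T$.
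\end{proof}

Consider an output vector $z=Ga$ after the initial link, where $a$ belongs to a link in $\Lambda_j(\beta)$. We say that $z$ has \emph{time} $t=T+j$. Its \emph{defect} is $d=E$ in Step 1 and $d=E+\eta_m\tau$ in Step 3. By \eqref{blocksize}, \eqref{defect} and Lemma \ref{invariant},
\begin{equation}\label{main}
z\in\Lambda_t(\alpha),\qquad\|z\|^2\le4\gamma p^{t+1+d},\qquad d\le\eta t/6.
\end{equation}
Every time $t\ge2$ occurs, unless the algorithm has already stopped, and the chain has $O(t)$ steps up to time $t$.

\subsection{Convergence and finiteness}
\begin{Theorem}\label{finite}
If $\alpha\in\Z_p$ is rational, Algorithm \ref{alg} stops after $O(\log 2H(\alpha))$ partial quotients. If $\alpha$ is irrational, the expansion is infinite and converges to $\alpha$.
\end{Theorem}
\begin{proof}
Let $z$ have time $t$. Then $\|z\|<p^t$. Indeed, before the first block we have $\|z\|^2\le\gamma p^{t+1}$ with $t\ge2$, and from then on \eqref{main} applies with $t\ge64$. Write $z=\lambda(x,y)$, with $\lambda$ a positive integer and $x,y$ coprime. We get $|x-\alpha y|_p\le\lambda p^{-t}<1$. Thus $p\nmid y$, and
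\begin{equation}\label{error}
|\alpha-\pt z|_p\le\lambda p^{-t},\qquad\|z\|=\lambda H(\pt z).
\end{equation}
By \eqref{main}, $\lambda p^{-t}\le\|z\|p^{-t}\to0$. This proves the claim for irrational $\alpha$.

If $\alpha=\pt a$ with $a\in\Z^2$ primitive, then $a\in\Lambda_t(\alpha)$ for all $t$. So $p^t$ divides $\det(a,z)$, whereas $|\det(a,z)|\ll H(\alpha)p^{7t/12}$. Hence $\pt z=\alpha$ at some time $t\ll\log2H(\alpha)$.
\end{proof}

\subsection{Periodicity}
We first bound the runs that end. We say that $\alpha$ has \emph{type} $(\omega,h)$, with $\omega\ge1$ and $h\ge0$, if
\[v_p(P(\alpha))\le\omega\,(\log_pH(P)+h)\]
for all $P\in\Z[X]$ of degree at most $2$ with $P(\alpha)\ne0$. If this holds for some $(\omega,h)$, then $\alpha$ is of \emph{finite type}. This property is invariant under $\GL_2(\Q)$. Algebraic numbers are of finite type by Liouville's inequality. So are almost all $p$--adic numbers, since Mahler's exponent $w_2$ is finite almost everywhere (see \cite[Section 9.3]{BUG}).

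A quadratic irrational $\alpha\in\Z_p$ has type $(2,\log_p3H(\alpha))$. To see this, let $a_0$ be the leading coefficient of its minimal polynomial. The resultant $a_0^2P(\alpha)P(\overline\alpha)$ is a nonzero integer of absolute value at most $9H(\alpha)^2H(P)^2$, and $a_0^2P(\overline\alpha)\in\Z_p$.

\begin{Lemma}\label{runs}
A run is infinite if and only if $g\beta=\beta$ at its start. If $\alpha$ is an irrational of type $(\omega,h)$, there are only finitely many finite runs. The $j$-th one has order $m_j\le C_\omega(1+h^{2/3})$, with $C_\omega$ depending only on $\omega$, and it increases $T$ by at most $(2\omega+1)^j(m_j+h)$.
\end{Lemma}
\begin{proof}
Let $\beta,G,T$ be the values at the start of a run of order $m$, and let $e=v_p(\beta^*-\beta)\ge m^2$. If $e=\infty$, then $\beta$ never changes and the run is infinite. Suppose that $e$ is finite. By \eqref{expand}, the quantity $v_p(\beta^*-\beta)$ drops by $\tau$ from one repetition to the next. So the run has a finite number $J$ of repetitions, with $e-(J-1)\tau\ge m^2$. It increases $T$ by $J\tau\le e$.

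To bound $e$, consider
\[A=p^{T+m/2}\,Gg^{-1}G^{-1}.\]
By \eqref{transport} and Lemma \ref{invariant}, $Gg^{-1}G^{-1}$ maps $\Lambda_{m/4+\tau+T}(\alpha)$ into $\Z^2$. This lattice contains $p^{T+m/2}\Z^2$, so $A$ has integer entries. Since $\|G\|\|G^{-1}\|=p^E\le p^T$ and $\|g^{-1}\|=\|g\|p^{-\tau}\le1$, we have $\|A\|\le p^{2T+m/2}$. Hence the polynomial
\[P(X)=A_{21}X^2+(A_{22}-A_{11})X-A_{12}\]
has height at most $p^{2T+m}$. Now $A\alpha=G\beta^*$, and Lemma \ref{invariant} gives $v_p(\alpha-A\alpha)=T+e$. Therefore $P(\alpha)=(A_{21}\alpha+A_{22})(\alpha-A\alpha)$ is nonzero and has valuation at least $e$. We conclude that
\[m^2\le e\le2\omega(T+m+h).\]

Let $S_j$ be the value of $T+m+h$ at the start of the $j$-th run. Then $S_1=m_1+h$ and $S_{j+1}\le(2\omega+1)S_j+m_{j+1}-m_j$. By induction $S_j\le(2\omega+1)^{j-1}(m_j+h)$. Thus, for the $j$-th finite run,
\[m_j^2\le e\le(2\omega+1)^j(m_j+h).\]
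Step 4 ensures that $m_{j+1}\ge2^{m_j}$. So $(2\omega+1)^jm_j^{-1/2}$ is bounded in terms of $\omega$, and the bound for $m_j$ follows.
\end{proof}

We can now prove Lagrange's Theorem. The use of a finite set of quadratic forms is classical, and for these lattices it goes back to \cite{MAH,DEWI}.

\begin{Theorem}\label{lagrange}
The expansion given by Algorithm \ref{alg} is infinite and eventually periodic if and only if $\alpha$ is a quadratic irrational. In this case, for $\alpha\in\Z_p$, the pre-period and the period have length $O(H(\alpha)^{1+C\eta})$, where $C$ is an absolute constant.
\end{Theorem}
\begin{proof}
If the expansion is infinite and eventually periodic, the matrix $M$ of \eqref{shift} fixes $\alpha$. It is not scalar, because the $r_n$ converge and $r_n\ne r_{n+1}$. So $\alpha$ has degree at most $2$, and it is irrational by Theorem \ref{finite}.

During an infinite run we have $r_{n+\nu}=GgG^{-1}r_n$, where $\nu$ is the number of steps of the block. Since $\nu$ is odd, Lemma \ref{chain} shows that the partial quotients have period $2\nu$. It remains to prove that a quadratic irrational $\alpha$ has an infinite run, and to bound the time at which it starts.

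Put $H=H(\alpha)$ and apply Lemma \ref{runs} with $\omega=2$ and $h=\log_p3H$. Let $\beta,G,T,E$ be the values after the last finite run, and let $m_*$ be the next order to be tested. If there is no finite run, take the initial values. We have $\sum_j5^j/\log_2m_j<2$. Hence Lemma \ref{runs} and \eqref{defect} give
\[E\le C_1\eta(h+1),\qquad T\ll(h+1)^2,\qquad m_*\ll H,\]
with $C_1$ absolute. Set $Y=4Hp^E\ll H^{1+C_1\eta}$. The orders $m_*,2m_*,4m_*,\ldots$ are tested until a return is found, and the resulting run is infinite. We claim that $\beta$ has a return of every order $m\ge\max(2m_*,C_2Y^{1+2\eta})$, for a suitable $C_2=C_2(p,\eta)$. The theorem follows from this, since the pre-period and the period are $O(T+m)$.

Let $f(x,y)=(x-\alpha y)(a_0x-a_0\overline\alpha y)$ be the homogenized minimal polynomial of $\alpha$, and let $D$ be its discriminant. Since $a_0\overline\alpha\in\Z_p$, the values of $f$ on $\Lambda_t(\alpha)$ are divisible by $p^t$. By Lemma \ref{invariant}, for $j\ge m_*/4$ the form
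\[f_j=p^{-j-T}\,f\circ(GR_j)\]
has integer coefficients and discriminant $D$, and $R_j^{-1}\beta$ is one of its roots. The symmetric matrix of $f$ has norm at most $3H/2$. So, by \eqref{gauss}, the middle coefficient $B$ of $f_j$ satisfies $|B|\le3\gamma Hp^E\le Y$. The outer coefficients have product $(B^2-D)/4\ne0$, and $|D|\le Y^2$. By the divisor bound, the forms $f_j$ take $O(Y^{1+\eta})$ values. The same is then true of the numbers $R_j^{-1}\beta$.

The first coefficient of $f_j$ is a nonzero integer, which gives $\|w_j\|^2\ge p^j/Y$. By \eqref{gauss} we get $\|R_j\|^2\le2\|w_j'\|^2\le3Yp^j$. Since $\|R_l^{-1}\|=\|R_l\|p^{-l}$, it follows that
\begin{equation}\label{nearsim}
\|R_kR_l^{-1}\|^2\le9Y^2p^{k-l}\qquad(k>l\ge m_*/4).
\end{equation}

Let $\sigma=\lceil\eta_m^{-1}\log_p(9Y^2)\rceil\ll\log Y\log m$. If $C_2$ is large, the interval $[m/8,m/4]$ contains two multiples $l<k$ of $\sigma$ with $R_l^{-1}\beta=R_k^{-1}\beta$. Then $g=R_kR_l^{-1}$ fixes $\beta$. By \eqref{nearsim} and $\tau\ge\sigma$, it satisfies the inequality in (a). By \eqref{expand} we have $\ell_\beta\circ R_k=c(\beta)\,\ell_\beta\circ R_l$. The coefficients of $\ell_\beta\circ R_j$ generate the ideal $p^j\Z_p$, so $v_p(c(\beta))=\tau$ and (b) holds. As $\det g=\pm p^\tau$, this also shows that $g$ is not scalar. Its only fixed points are therefore $\beta$ and $\overline\beta$, so $\pt{gw_m}\ne\pt{w_m}$. Hence $g$ is a return of order $m$.
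\end{proof}

\subsection{Quality of approximation}
\begin{Theorem}\label{approx}
Let $\alpha$ be irrational. The sequence of convergents given by Algorithm \ref{alg} is
\begin{enumerate}
\item[i)] $\eta$--optimal in all cases,
\item[ii)] $\delta$--optimal for every $\delta>0$, if $\alpha$ is not real quadratic,
\item[iii)] $0$--optimal, if $\alpha$ is of finite type and not real quadratic.
\end{enumerate}
In particular, it is $0$--optimal for almost all $\alpha$, for imaginary quadratic $\alpha$ and for algebraic $\alpha$ of degree at least $3$.
\end{Theorem}
\begin{proof}
Suppose that the defects satisfy $d\le\theta t+O_\alpha(1)$, with $0\le\theta\le1/6$. We show that the convergents are $3\theta$--optimal. By \eqref{main} we have $\|z\|^2\le Kp^{(1+\theta)t}$ for some $K\ge1$. For $r=\pt z$, \eqref{error} gives
\[|\alpha-r|_p\le\lambda\left(\frac{K}{\lambda^2H(r)^2}\right)^{1/(1+\theta)}\le KH(r)^{-2+2\theta},\]
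which proves (D). Next let $r=\pt a$, with $a\in\Z^2$ primitive, satisfy $|\alpha-r|_p=p^{-t}$ with $t\ge2$. Take an output vector $z$ of time $t$. Both $a$ and $z$ lie in $\Lambda_t(\alpha)$. If $KH(r)^2<p^{(1-\theta)t}$, then $|\det(a,z)|<p^t$, and so $r=\pt z$. Since $2/(1-\theta)\le2+3\theta$, this proves (L).

Now i) follows from \eqref{main}. Suppose that $\alpha$ is not quadratic. Then every run is finite, by the proof of Theorem \ref{lagrange}. So each order $m$ contributes finitely many terms to \eqref{defect}, and $\eta_m\to0$ gives $d=o(t)$. If moreover $\alpha$ is of finite type, there are finitely many repetitions by Lemma \ref{runs}, and $d$ is bounded.

Finally, let $\alpha$ be imaginary quadratic. The matrix $g$ of the infinite run has non-real fixed points. Hence $p^{-\tau/2}g$ is conjugate in $\GL_2(\R)$ to a rotation, and its powers are bounded. So $d$ is bounded in this case too.
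\end{proof}

Theorem \ref{obstruction} shows that real quadratic irrationals must be excluded from ii) and iii). Proposition \ref{baire} shows that iii) cannot hold for all transcendental numbers.

For most inputs the constants are explicit. Call $\pt a$ a \emph{best approximation} of $\alpha\in\Z_p$ if $\pm a$ are the only shortest nonzero vectors of $\Lambda_t(\alpha)$ for some $t\ge2$.

\begin{Proposition}
For all $\alpha\in\Z_p$ outside a set of Haar measure less than $p^{-4000}$, every best approximation is a convergent, and every convergent $r$ after the initial link satisfies
\[|\alpha-r|_p\le\frac{2p}{\sqrt3}\,H(r)^{-2}.\]
\end{Proposition}
\begin{proof}
If no repetition occurs, the output consists of the links $L_t$ of $\alpha$ itself, and both claims follow from \eqref{gauss} and \eqref{error}. Otherwise $\alpha$ has a return $g$ of some order $m$. This matrix is determined by $(l,k)$ and by $\alpha$ modulo $p^{m/4}$. If $y$ and $y'$ satisfy (b) for the same $g$, then \eqref{expand} gives
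\[v_p(y-y')-\tau=v_p\big((g^{-1}y-y)-(g^{-1}y'-y')\big)\ge m^2.\]
So the exceptional set has measure at most $\sum_mm^2p^{m/4-m^2}<p^{-4000}$.
\end{proof}

\begin{Example}
The bound on $\|g\|$ in Definition \ref{return} is what protects the approximations. Take $\sqrt{19}\equiv2\pmod5$ in $\Q_5$, which is fixed by $g=\left(\begin{smallmatrix}9&38\\2&9\end{smallmatrix}\right)$, of determinant $5$. Extending the chain $\infty,4,5,\frac92=g\infty$ by the powers of $g$, Lemma \ref{chain} gives
\[\sqrt{19}=\left[4,\overline{1,1,-\frac{11}{5},-5,-\frac15,11}\right].\]
Here $g$ is far from a similarity, and the exponent in Theorem \ref{obstruction} is only $\kappa=\log5/\log(9+2\sqrt{19})\approx0.56$. Algorithm \ref{alg} uses a longer period and has $\kappa\ge2-\eta$.
\end{Example}

\section{An algorithm given by a single function}\label{sec:single}
We now store the memory of Algorithm \ref{alg} in the valuation of the complete quotient.

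Run the algorithm one partial quotient at a time. Compute a new link or block only when the previous one has been used up, and update $i$, or $(\beta,G)$, as soon as it has been computed. After $b_0,\ldots,b_{n-1}$ have been produced, record
\begin{itemize}
\item the integers $i$ and $m$, and the matrix $g$ if a run is in progress,
\item the class of $\beta$ modulo $p^i$,
\item the matrix $F=G^{-1}U_n\in\GL_2(\Z[1/p])$, up to scalars,
\item the list of the images under $G^{-1}$ of the points computed but not yet used.
\end{itemize}
We call \emph{state} any such collection $q$ in which $2\le i\le m$, a matrix $g$ is present only if $i=m$, and $F\infty$ followed by the list is a chain ending at $\pt{w_i}$. There are countably many states. A pair $(q,x)$, with $x\in\Q_p$, is \emph{admissible} if $\beta=Fx$ lies in the recorded class.

The algorithm can be continued from any admissible pair. The next partial quotient is $b=F^{-1}\rho$, where $\rho$ is the next point of the list. Then $F$ becomes $F\left(\begin{smallmatrix}b&1\\1&0\end{smallmatrix}\right)$ and $x$ becomes $1/(x-b)$. A repetition replaces $F$ by $g^{-1}F$. In this way we get admissible pairs $(q_n,x_n)$, starting from $(q_0,x_0)=(q,x)$, and an expansion $[b_0,b_1,\ldots]$ of $x$. We write $F_n$ and $i_n$ for the data in $q_n$.

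\begin{Lemma}\label{states}
Let $(q,x)$ be admissible.
\begin{enumerate}
\item[i)] The expansion of $x$ is finite if $x$ is rational. Otherwise it converges to $x$ and satisfies Theorem \ref{approx}. If $x$ is quadratic, the sequence $(q_n,x_n)$ is eventually periodic.
\item[ii)] For fixed $q$, both $b_0$ and $q_1$ are locally constant functions of $x$.
\item[iii)] Let $x$ be irrational. Then $F_n0$ and $F_n\infty$ are finite for large $n$. If $F_ny_n$ is within distance $p^{-i_n}$ of one of them for all large $n$, then $[b_0,\ldots,b_{n-1},y_n]\to x$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Once the initial list is used up, the chain of $x$ is the image under $F_0^{-1}$ of the output of Algorithm \ref{alg} for $F_0x$, started with $G=I$ and with the recorded $i,m,g$. The proofs in Section \ref{sec:new} apply to any such start, with different constants. In an infinite run $i,m,g,\beta$ are constant, and $G$ is replaced by $Gg^2$ every $2\nu$ steps. By the first formula of Lemma \ref{chain}, $F_n$ then has period $2\nu$ up to scalars. So do the list and $x_n=F_n^{-1}\beta$. This proves i).

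Since $F_0x\ne F_0\infty$, convergence shows that a new point is produced after finitely many operations. These use finitely many digits of $F_0x$, which proves ii).

For iii), note that $[b_0,\ldots,b_{n-1},y]=F_0^{-1}GF_ny$, and that $GF_n0$ and $GF_n\infty$ tend to $F_0x$. Also $i_n+T\to\infty$. The claim is therefore clear if no repetition occurs. Otherwise let $m$ be the order of the latest repetition. Each of $F_n0$, $F_n\infty$ is represented either by a vector of some $L_j$ with $j\ge m$, or by $g^{-1}a$ with $a$ in the latest block. We have $\|g^{-1}\|^2\le p^{(\eta_m-1)\tau}$ and $2\eta_m\tau\le m/12$. By \eqref{transport} and \eqref{blocksize}, in both cases the representative lies in $\Lambda_j(\beta)$ for some $j\ge3m/4$ and has squared norm at most $4\gamma p^{j+1+m/12}$. As in \eqref{error}, the point $y$ that it represents satisfies
\[v_p(y-\beta)\ge\frac j2-\frac m{24}-2\ge\frac m3-2>\frac m4.\]
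So $F_n0$ and $F_n\infty$ lie in $\Delta_m(\beta)$. Since $i_n\ge m$, so does $F_ny_n$. By Lemma \ref{invariant}, $GF_ny_n$ is within distance $p^{-i_n-T}$ of $GF_n0$ or $GF_n\infty$, and hence tends to $F_0x$.
\end{proof}

\begin{Theorem}\label{single}
For every prime $p$ and every $0<\eta\le1$ there is a function $s:\Q_p\to\Z[1/p]$, locally constant at every irrational point, such that the expansion \eqref{scheme} of any $\alpha\in\Q_p$ has the following properties.
\begin{enumerate}
\item[i)] It is finite if and only if $\alpha\in\Q$, and otherwise it converges to $\alpha$.
\item[ii)] It is infinite and eventually periodic if and only if $\alpha$ is a quadratic irrational.
\item[iii)] For irrational $\alpha$, one of the sequences $(r_{2n})$, $(r_{2n+1})$ satisfies the conclusions of Theorem \ref{approx}.
\end{enumerate}
\end{Theorem}
\begin{proof}
We replace two steps of the previous algorithm by four steps of \eqref{scheme}. Let $(q,x)$ be admissible, with first partial quotient $b$, and suppose that $x\ne b$. Let $b'$ be the second partial quotient and let $q',q''$ be the next two states. Put $x'=1/(x-b)$ and $x''=1/(x'-b')$, allowing $x''=\infty$ with valuation $-\infty$. The \emph{transition} of $(q,x)$ is
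\[\Theta=(q,b,q',b',q'',v_p(x'),v_p(x'')).\]
There are countably many transitions. We assign to them distinct powers $N=N(\Theta)\ge4$ of $4$. We take $N$ larger than $2|v_p(x')|$, and larger than $2|v_p(x'')|$ if $x''\ne\infty$. We also take it so large that
\begin{equation}\label{close}
|F'(p^N)-F'(0)|_p\le p^{-i'},\qquad|F''(-p^{-N})-F''(\infty)|_p\le p^{-i''}
\end{equation}
whenever $F'(0)$, respectively $F''(\infty)$, is finite. Here $F',i'$ and $F'',i''$ belong to $q'$ and $q''$.

Put $u=p^{-N}$ and let $c\in\Z[1/p]$. Consider the following numbers.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|l|l|l|}
\hline
\text{complete quotient}&\text{partial quotient}&v_p(\xi_j)\\
\hline
\xi_0=c+x&c+b+u&\\
\xi_1=(1/x'-u)^{-1}&-1/u&N\\
\xi_2=u-u^2x'&2u-u^2b'&-2N+v_p(x')\\
\xi_3=(-u^2/x''-u)^{-1}&-1/u&2N+v_p(x'')\\
\xi_4=u+x''&&-N\\
\hline
\end{array}
\]
Subtracting from $\xi_j$ the partial quotient in its row and inverting gives $\xi_{j+1}$. For $j=1,3$ this is the identity
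\[\left(\frac1{y-u}+\frac1u\right)^{-1}=u-\frac{u^2}{y}.\]
If $x''=\infty$, we end the table at $\xi_2\in\Z[1/p]$ and take $\xi_2$ itself as its partial quotient. In the excluded case $x=b$ we do the same with $\xi_0$.

For $j\ge1$, let $\Omega_{\Theta,j}$ be the set of the numbers $\xi_j$ coming from admissible pairs with transition $\Theta$. The valuation is constant on each of these sets. By the choice of $N$, these valuations are nonzero and pairwise distinct. If $x''=\infty$, each set is a single rational point. Otherwise each set is compact and open. Indeed, prescribing $b,b',v_p(x'),v_p(x'')$ confines $x$ to a compact open set, and the remaining conditions are open and closed by Lemma \ref{states} ii).

We define $s(\xi)$ as follows.
\begin{itemize}
\item If $\xi\in\Omega_{\Theta,j}$ with $j=1,2,3$, then $s(\xi)$ is the partial quotient of $\xi_j$.
\item If $\xi=u+x''\in\Omega_{\Theta,4}$, we regard $\xi$ as the number $\xi_0$ of the admissible pair $(q'',x'')$, with $c=u$, and take its partial quotient.
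\item If $\xi$ is a unit, we do the same with $c=0$, $x=\xi$ and the initial state of Algorithm \ref{alg} for the input $\xi$.
\item At all other points, $s$ agrees with a fixed locally constant function $s_0:\Q_p\to\Z[1/p]$ such that $\xi-s_0(\xi)\in1+p\Z_p$ for all $\xi$.
\end{itemize}
The transition of $(q,x)$ is locally constant at irrational $x$, and the initial state depends only on the input modulo $p^2$. Hence $s$ is locally constant at every irrational point.

After at most three steps, the orbit of any $\alpha$ has terminated or has reached a number of the form $\xi_0=c+x$. From then on it follows the table, and so reproduces the expansion of $(q,x)$ two steps at a time. By Lemma \ref{states} i), it terminates if and only if $\alpha$ is rational. If $\alpha$ is quadratic, the transitions are eventually periodic. So are the partial quotients, which depend only on the current and the previous transition.

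The convergents are obtained by setting a complete quotient equal to $\infty$. For $\xi_1,\xi_2,\xi_3,\xi_4$ this amounts, respectively, to
\[x'=p^N,\qquad x'=\infty,\qquad x''=-p^{-N},\qquad x''=\infty.\]
Up to a fixed M\"obius transformation taking $x$ to $\alpha$, the second and the fourth choices give the convergents of $x$. This proves iii). The first and the third give points tending to $x$, by \eqref{close} and Lemma \ref{states} iii). So the whole sequence of convergents tends to $\alpha$. Finally, an infinite eventually periodic expansion represents a quadratic irrational, by the first paragraph of the proof of Theorem \ref{lagrange}.
\end{proof}

\section{Conclusions and further research}
Finiteness on $\Q$, Lagrange's Theorem and the theorems of Dirichlet and Legendre can hold together in $\Q_p$, with partial quotients in $\Z[1/p]$ and with no input other than the digits. The price is an arbitrarily small loss in the exponent at real quadratic irrationals, and a loss $H^{o(1)}$ on a null set of transcendental numbers. By Section \ref{sec:obs}, neither loss can be removed.

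Our algorithms give up some features of those of Browkin. We do not control the real size or the valuation of the partial quotients, and the $p$--adic error need not decrease at every step. The function of Theorem \ref{single} does not satisfy $|\alpha-s(\alpha)|_p<1$, and its values are much too large for practical use. We do not know whether Lagrange's Theorem can hold for a locally constant $s:\Q_p\to\Z[1/p]$ which satisfies this inequality and may read any finite number of digits. It would also be of interest to find a variant of Algorithm \ref{alg} with a simple description of the purely periodic expansions, in the manner of Galois' Theorem.

\end{document}
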